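\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bx}{{\bf x}}
\newcommand{\p}{\partial}
\newcommand{\vep}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Ground states of spin-orbit-coupled Bose-Einstein condensates by elementary energy comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bao and Cai on existence, uniqueness and non-existence of ground states of two-component spin-orbit-coupled Bose-Einstein condensates. One number attached to the interaction matrix decides existence and non-existence. Uniqueness follows from an algebraic identity and a truncation. It needs no elliptic regularity, no maximum principle and no equality case of a gradient inequality. The original statement requires correction at an endpoint in two dimensions, for vanishing interactions, and in the number of free phases; examples show that each correction is necessary. We also shorten the analysis of the competition between the Raman and spin-orbit couplings, and show that the constant left undetermined there is $1/8$.
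\end{abstract}

\section{Introduction}

A pair of Raman lasers can tie the internal state of an atom to its momentum. Lin, Jim\'enez-Garc\'ia and Spielman \cite{Lin} used this mechanism to produce a Bose-Einstein condensate (BEC) with spin-orbit (SO) coupling. In mean field theory and dimensionless variables, a state of the condensate is a function $\Phi=(\phi_1,\phi_2)^T:\R^d\to\C^2$, $d=1,2,3$, of total mass one. Its energy is \cite{BC15}
\begin{equation}\label{E}
E(\Phi)=E_0(\Phi)+\int_{\R^d}\Big[ik_0\big(\overline\phi_1\p_x\phi_1-\overline\phi_2\p_x\phi_2\big)+\Omega\re(\phi_1\overline\phi_2)\Big]d\bx,
\end{equation}
where $x$ is the first coordinate of $\bx$ and
\begin{equation}\label{E0}
E_0(\Phi)=\int_{\R^d}\Big[\sum_{j=1}^2\Big(\frac12|\nabla\phi_j|^2+W_j|\phi_j|^2\Big)+\frac12q(\rho_\Phi)\Big]d\bx,
\qquad \rho_\Phi=(|\phi_1|^2,|\phi_2|^2)^T.
\end{equation}
Here $q(s)=s^TAs$, with a real symmetric interaction matrix $A=(\beta_{jl})$, and $W_1=V_1+\delta/2$, $W_2=V_2-\delta/2$. The real constants $k_0$, $\Omega$ and $\delta$ are the SO coupling, the Raman coupling and the detuning. The traps satisfy
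\begin{equation}\label{V}
0\le V_j\in L^1_{\rm loc}(\R^d),\qquad \lim_{|\bx|\to\infty}V_j(\bx)=\infty,\qquad j=1,2.
\end{equation}
The substitution $\tilde\Phi=(e^{-ik_0x}\phi_1,e^{ik_0x}\phi_2)^T$ removes the first order derivatives. For states of mass one,
\begin{equation}\label{Et}
E(\Phi)+\frac{k_0^2}2=\tilde E(\tilde\Phi):=E_0(\tilde\Phi)+\Omega\int_{\R^d}\re\big(e^{2ik_0x}\tilde\phi_1\overline{\tilde\phi}_2\big)d\bx .
\end{equation}

The main theorem on this model is due to Bao and Cai \cite[Theorem 2.2]{BC15}. It tells for which $A$ ground states exist, and when they are unique. For the proof they refer to their treatment of $k_0=0$ in \cite{BC11}. Guo, Li, Wei and Zeng \cite{GLWZ} later simplified the existence proof for attractive condensates in the plane with $k_0=\Omega=0$. They use a vector-valued Gagliardo--Nirenberg inequality and complete a square, and we use both ideas. Uniqueness is usually obtained from convexity in the densities, following Lieb, Seiringer and Yngvason \cite{LSY}. The shortest two-component version we know is that of Michelangeli, Nam and Olgiati \cite[\S3.1]{MNO}, where each component has a prescribed mass. It passes to the Gross-Pitaevskii equations, obtains pointwise positivity from elliptic theory, and then applies the equality case of the convexity inequality for gradients twice, for the phases and for the densities.

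Our aim is a complete proof that uses only comparisons of energies and basic facts on $H^1$. It is simpler in two respects. First, all conditions on $A$ for existence and non-existence become conditions on one number. One lower bound and one trial family then cover every case; the compactness argument is the usual one. Second, and more substantially, the elliptic theory and the equality cases disappear from the uniqueness proof. An exact expansion of the energy puts the $j$th components of all ground states in the null space of one nonnegative quadratic form, and a truncation shows that this space is at most a line. No result of \cite{BC11,BC15} is assumed. We prove every assertion of \cite[Theorem 2.2]{BC15}, subject to three corrections without which it is false.

In section 2 we prove the theorem, give the examples that force the corrections, and then treat the competition between $\Omega$ and $k_0$. Section 3 summarizes the results. We write $\|\cdot\|_p$ for the $L^p(\R^d)$ norm and $\|\cdot\|=\|\cdot\|_2$. Relations between functions are understood almost everywhere (a.e.).

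\section{Ground states}

Let $X$ be the Hilbert space of those $\Phi\in H^1(\R^d;\C^2)$ for which
\[
\|\Phi\|_X^2:=\|\Phi\|^2+\frac12\|\nabla\Phi\|^2+\int_{\R^d}\big(V_1|\phi_1|^2+V_2|\phi_2|^2\big)d\bx<\infty,
\]
and let $S=\{\Phi\in X:\|\Phi\|=1\}$. A \emph{ground state} is a minimizer of $E$ on $S$, and $E_g:=\inf_SE$. By \eqref{Et}, $\Phi$ is a ground state exactly when $\tilde\Phi$ minimizes $\tilde E$ on $S$.

Besides Rellich's theorem, we use the chain rule in $H^1$ \cite[Chapters 6 and 7]{LL}. It says that a vector-valued $F\in H^1$ satisfies
\begin{equation}\label{chain}
|F|\in H^1,\qquad \big|\nabla|F|\big|\le|\nabla F|.
\end{equation}
It also says that the maximum and minimum of two real $H^1$ functions lie in $H^1$ and have a.e.\ the gradient of the function selected, and that the gradient of an $H^1_{\rm loc}$ function vanishes a.e.\ on each level set. Finally, we use the Gagliardo--Nirenberg inequality
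\begin{equation}\label{GN}
\|f\|_4^4\le K_d\|\nabla f\|^d\|f\|^{4-d},\qquad f\in H^1(\R^d),\quad d=1,2,3,
\end{equation}
where $K_d$ denotes the best constant, and we set $C_b:=1/K_2$. By \eqref{chain}, it holds for vector-valued $f$ with the same constant.

\subsection{Existence and uniqueness}

The number that governs existence is
\[
\beta_*:=\min\{q(s):\ s_1,s_2\ge0,\ s_1+s_2=1\}.
\]
The classical criterion for copositivity of a $2\times2$ matrix gives, for every $c\in\R$,
\begin{equation}\label{cop}
\beta_*\ge-c\iff \beta_{11}\ge-c,\quad\beta_{22}\ge-c,\quad\beta_{12}\ge-c-\sqrt{(c+\beta_{11})(c+\beta_{22})},
\end{equation}
and likewise with all four inequalities strict. Indeed, the endpoints of the segment force the conditions on $\beta_{jj}$. With $a_j=\sqrt{c+\beta_{jj}}$ we then have, on the segment,
\[
q(s)+c=(a_1s_1-a_2s_2)^2+2(\beta_{12}+c+a_1a_2)s_1s_2 .
\]
This proves sufficiency. For necessity, choose $s$ with $a_1s_1=a_2s_2$ if $a_1a_2>0$; if, say, $a_1=0$, divide by $s_2$ and let $s_2\to0$.

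Two lemmas are needed. The first is the standard compactness statement.

\begin{lemma}\label{lem:comp}
Every sequence in $S$ that is bounded in $X$ has a subsequence $\Phi^n$ converging weakly in $X$ to some $\Phi\in S$ with $\tilde E(\Phi)\le\liminf\tilde E(\Phi^n)$. If $\tilde E(\Phi^n)\to\tilde E(\Phi)$, the convergence is strong in $X$.
\end{lemma}

\begin{proof}
Take a weakly convergent subsequence. By \eqref{V}, its mass outside a large ball is uniformly small, and Rellich's theorem applies inside the ball. Thus $\Phi^n\to\Phi$ in $L^2$, and by \eqref{GN} also in $L^4$. Since $\tilde E-\|\cdot\|_X^2$ is continuous on $L^2\cap L^4$, both claims follow from the corresponding properties of a Hilbert norm.
\end{proof}

The conclusion of the second lemma is the familiar simplicity of the lowest eigenvalue, compare \cite[\S XIII.12]{RS}. We prove it directly by combining two standard devices: the identity for the energies of a maximum and a minimum, and the observation behind irreducibility of Dirichlet forms that a characteristic function in $H^1_{\rm loc}$ is constant (see \cite[Chapter 4]{Ou}).

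\begin{lemma}\label{lem:null}
Let $U\in L^1_{\rm loc}(\R^d)$ be real, and suppose that
\[
h(f):=\int_{\R^d}\Big(\frac12|\nabla f|^2+U|f|^2\Big)d\bx\ge0\quad\text{on}\quad D=\{f\in H^1:\ U|f|^2\in L^1\}.
\]
Then $N=\{f\in D:h(f)=0\}$ is either $\{0\}$ or $\C u$ with $u>0$ a.e.
\end{lemma}

\begin{proof}
Let $0\le u\in N$ and $0\le\eta\in C_c^\infty$, and put $w_n=\min(nu,\eta)$. Since $h\ge0$,
\[
h(w_n)\le h(\min(nu,\eta))+h(\max(nu,\eta))=h(nu)+h(\eta)=h(\eta).
\]
As $0\le w_n\le\eta$, this gives $\|\nabla w_n\|^2\le\|\nabla\eta\|^2+2\int|U|\eta^2d\bx$. Moreover $w_n\to\eta\chi$ in $L^2$, where $\chi$ is the characteristic function of $\{u>0\}$. Hence $\eta\chi\in H^1$ for all such $\eta$, so $\chi\in H^1_{\rm loc}$. Since $\chi$ takes at most two values, $\nabla\chi=0$ and $\chi$ is constant. Thus $u=0$ or $u>0$ a.e.

By the Cauchy--Schwarz inequality for $h$, the set $N$ is a linear space. It is spanned by its real elements, because $h(f)=h(\re f)+h(\im f)$. For real $f\in N$, the identity $h(f)=h(f^+)+h(f^-)$ gives $f^\pm\in N$. So every nonzero real $f\in N$ is positive a.e.\ or negative a.e. Two such functions cannot be orthogonal in $L^2$, whence $\dim N\le1$.
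\end{proof}

To state the theorem, put
\[
I(\bx)=(V_1(\bx)-V_2(\bx)+\delta)^2+(\beta_{11}-\beta_{12})^2+(\beta_{12}-\beta_{22})^2,
\]
and let $\lambda_j$ be the infimum of $\int(\frac12|\nabla f|^2+W_j|f|^2)d\bx$ over $f\in H^1$ with $\|f\|=1$.

\begin{theorem}[Existence and uniqueness]\label{thm:main}
Assume \eqref{V}, and let $k_0,\Omega,\delta\in\R$.

{\rm(a)} A ground state $\Phi_g$ exists in each of the following cases:
\begin{itemize}
\item[\rm(i)] $d=3$, and $A$ is positive semi-definite or has nonnegative entries;
\item[\rm(ii)] $d=2$, $\beta_{11},\beta_{22}>-C_b$ and $\beta_{12}>-C_b-\sqrt{(C_b+\beta_{11})(C_b+\beta_{22})}$;
\item[\rm(iii)] $d=1$.
\end{itemize}
Every $e^{i\theta}\Phi_g$, $\theta\in\R$, is then a ground state too.

{\rm(b)} We have $E_g=-\infty$, so that no ground state exists, in each of the following cases:
\begin{itemize}
\item[\rm(i)] $d=3$, and $\beta_{11}<0$, or $\beta_{22}<0$, or $\beta_{12}<0$ with $\beta_{12}^2>\beta_{11}\beta_{22}$;
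\item[\rm(ii)] $d=2$, and $\beta_{11}<-C_b$, or $\beta_{22}<-C_b$, or $\beta_{12}<-C_b-\sqrt{(C_b+\beta_{11})(C_b+\beta_{22})}$.
\end{itemize}

{\rm(c)} Let $\Omega=0$, let $A$ be positive semi-definite and let $I\not\equiv0$. If $A=0$, assume also $\lambda_1\ne\lambda_2$. Then the ground state is unique up to a constant phase factor in each component.
\end{theorem}

\begin{proof}
We work with $\tilde E$. By \eqref{cop}, the conditions in (a) read $\beta_*\ge0$ for $d=3$ and $\beta_*>-C_b$ for $d=2$. Those in (b) read $\beta_*<0$ and $\beta_*<-C_b$. On $S$, the terms containing $\delta$ and $\Omega$ are together at most $(|\delta|+|\Omega|)/2$ in absolute value.

(a) By homogeneity, $q(\rho_\Phi)\ge\beta_*|\Phi|^4$. With $\kappa=K_d\max(-\beta_*,0)$, inequality \eqref{GN} gives
\begin{equation}\label{low}
\tilde E(\Phi)\ge\frac12\|\nabla\Phi\|^2-\frac\kappa2\|\nabla\Phi\|^d+\sum_{j=1}^2\int_{\R^d}V_j|\phi_j|^2d\bx-\frac{|\delta|+|\Omega|}2,\qquad\Phi\in S.
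\end{equation}
Here $\kappa=0$ if $d=3$, and $\kappa<1$ if $d=2$. In all three cases a minimizing sequence is therefore bounded in $X$, and Lemma \ref{lem:comp} yields a minimizer. A constant phase changes neither mass nor energy.

(b) Let $s$ attain $\beta_*$, put $v=(\sqrt{s_1},\sqrt{s_2})^T$, and let $\bx_0$ be a Lebesgue point of $V_1+V_2$. For $f\in C_c^\infty$ with $\|f\|=1$, set $f_\vep(\bx)=\vep^{-d/2}f((\bx-\bx_0)/\vep)$. Then $f_\vep v\in S$, and its potential energy stays bounded as $\vep\to0$. Hence
\[
\tilde E(f_\vep v)=\frac{\|\nabla f\|^2}{2\vep^2}+\frac{\beta_*\|f\|_4^4}{2\vep^d}+O(1).
\]
If $d=3$ and $\beta_*<0$, this tends to $-\infty$ for any $f$. If $d=2$ and $\beta_*<-C_b$, the definition of $C_b$ and the density of $C_c^\infty$ in $H^1$ provide an $f$ with $\|\nabla f\|^2+\beta_*\|f\|_4^4<0$, and the same follows.

(c) Now $\tilde E=E_0$. Since $\beta_*\ge0$, there is a minimizer $\Phi$. Put $\rho=\rho_\Phi$, and let $h_j$ be the form in Lemma \ref{lem:null} with potential
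\[
U_j=W_j+(A\rho)_j-\mu .
\]
As $U_j-V_j\in L^2+L^\infty$ and $H^1\subset L^4$, the domain of $h_j$ is the $j$th factor of $X$. Write $H(\Psi)=h_1(\psi_1)+h_2(\psi_2)$, and choose the constant $\mu$ so that $H(\Phi)=0$. For $\Psi\in S$ with density $\sigma=\rho_\Psi$, the expansion $q(\sigma)=q(\rho)+2A\rho\cdot(\sigma-\rho)+q(\sigma-\rho)$ gives
\begin{equation}\label{key}
E_0(\Psi)-E_0(\Phi)=H(\Psi)+\frac12\int_{\R^d}q(\sigma-\rho)\,d\bx .
\end{equation}
Apply this identity to the state $\Psi^t\in S$ with components $((1-t)|\phi_j|^2+t|\psi_j|^2)^{1/2}$, $0<t<1$. Its density is $\rho+t(\sigma-\rho)$. By \eqref{chain} with $F=(\sqrt{1-t}\,\phi_j,\sqrt t\,\psi_j)$, we have $H(\Psi^t)\le(1-t)H(\Phi)+tH(\Psi)$. Since $\Phi$ is a minimizer,
\[
0\le tH(\Psi)+\frac{t^2}2\int_{\R^d}q(\sigma-\rho)\,d\bx .
\]
Dividing by $t$ and letting $t\to0$, we find $H\ge0$ on $S$. Hence $h_1\ge0$ and $h_2\ge0$.

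Let $\Psi$ be a second minimizer. Both terms on the right of \eqref{key} are nonnegative, so both vanish. Therefore
\[
h_j(\phi_j)=h_j(\psi_j)=0,\qquad A(\sigma-\rho)=0 .
\]
By Lemma \ref{lem:null}, $\phi_j$ and $\psi_j$ lie on one complex line. It remains to show that
\[
\tau:=\|\psi_1\|^2-\|\phi_1\|^2=\|\phi_2\|^2-\|\psi_2\|^2
\]
is zero. Suppose it is not. Then each $h_j$ has a null function $u_j>0$ with $\|u_j\|=1$, and $\sigma-\rho=\tau(u_1^2,-u_2^2)^T$. Thus
\begin{equation}\label{last}
A(u_1^2,-u_2^2)^T=0 .
\end{equation}
Integration gives $A(1,-1)^T=0$, so all entries of $A$ are equal. If $A=0$, then $\lambda_1=\mu=\lambda_2$, which is excluded. If $A\neq0$, then \eqref{last} gives $u_1=u_2=:u$. By the Cauchy--Schwarz inequality, the associated bilinear forms satisfy $h_1(u,\eta)=h_2(u,\eta)=0$ for all real $\eta\in C_c^\infty$. Subtracting, we get $(V_1-V_2+\delta)u=0$. Hence $I\equiv0$, which is also excluded.
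\end{proof}

\subsection{Borderline cases}

Theorem \ref{thm:main} differs from the wording of \cite[Theorem 2.2]{BC15} in three points, and it makes local integrability of the traps explicit. The following examples show why. None of them is used in a proof.

\begin{remark}[The endpoint in two dimensions]
In \cite{BC15}, equality is allowed in the condition on $\beta_{12}$ in (a)(ii). Existence can then fail, for any $k_0$ and $\Omega$. Take $d=2$, $V_1=V_2=|\bx|^2/2$, $\delta=0$, $\beta_{11}=\beta_{22}=0$ and $\beta_{12}=-2C_b$. Then $\beta_*=-C_b$, and \eqref{low} gives $\tilde E>-|\Omega|/2$ on $S$. Equality in \eqref{GN} is attained by a positive, exponentially decaying function $Q$ with $\|Q\|=1$ \cite{GNN,We}. Put $Q_\vep(\bx)=\vep^{-1}Q(\bx/\vep)$, and choose $v=(1,\pm1)^T/\sqrt2$ with $\Omega v_1v_2=-|\Omega|/2$. As $\vep\to0$,
\[
\tilde E(Q_\vep v)=\frac12\int_{\R^2}\big(\vep^2|\bx|^2-|\Omega|\cos(2k_0\vep x)\big)Q^2d\bx\longrightarrow-\frac{|\Omega|}2 .
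\]
So the infimum is not attained. For $k_0=\Omega=0$ and attractive interactions, failure at the endpoint was shown in \cite[Theorem 1.2]{GLWZ}. Yu and Tang \cite{YT} show that for displaced harmonic traps the answer there depends on the distance between the traps. Thus no criterion in terms of $A$ alone can cover the endpoint.
\end{remark}

\begin{remark}[Vanishing interactions]
The assumption $\lambda_1\ne\lambda_2$ for $A=0$ is absent from \cite{BC15}. Take $A=0$, $\Omega=\delta=0$, $V_1=|\bx|^2/2$ and $V_2=|\bx-{\bf a}|^2/2$ with ${\bf a}\ne0$. Then $I\not\equiv0$. Yet, with $g=\pi^{-d/4}e^{-|\bx|^2/2}$, every state $(g(\bx)\cos\alpha,\,g(\bx-{\bf a})\sin\alpha)^T$ minimizes $E_0$.
\end{remark}

\begin{remark}[Phases]
Uniqueness up to a phase has to mean one phase per component. Let $\Omega=\delta=0$, $V_1=V_2$, and let $A$ be the identity. By (c) and symmetry, a ground state has $|\phi_1|=|\phi_2|$. Then $(\phi_1,-\phi_2)^T$ is a ground state that is not a multiple of $(\phi_1,\phi_2)^T$.
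\end{remark}

\begin{remark}[Singular traps]
No local condition on $V_j$ is stated in \cite{BC15}, but one is implicit. Let $d=1$ and $V_1=V_2=x^2+x^{-2}$. Every element of $X$ vanishes at the origin, so $E_0$ is invariant under a change of sign on one half-line, as well as under reflection. No nonzero function is preserved up to a phase by both operations, so uniqueness fails.
\end{remark}

\subsection{Competition between $\Omega$ and $k_0$}

The three regimes of \cite[Theorem 2.9]{BC15} can also be treated by direct comparison. Fix $V_1$, $V_2$, $\delta$ and a matrix $A$ that is positive semi-definite or has nonnegative entries. Then $\beta_*\ge0$, so
\begin{equation}\label{coer}
E_0(\Phi)\ge\|\Phi\|_X^2-1-|\delta|/2,\qquad\Phi\in S.
\end{equation}
By Lemma \ref{lem:comp} with $\Omega=0$, the functional $E_0$ attains its minimum $m$ on $S$ and its minimum $m_s$ on $\{\Phi\in S:\phi_1=\phi_2\}$. The latter is a one-component problem with nonnegative quartic coefficient. The argument based on \eqref{key} and Lemma \ref{lem:null} applies to it unchanged, and no question of dividing the mass arises. Its minimizers are therefore $e^{i\theta}(\phi_s,\phi_s)^T$ for a single $\phi_s>0$.

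\begin{theorem}\label{thm:comp}
Under these assumptions, let $\Phi_g$ be any ground state for the parameters $k_0,\Omega$.

{\rm(i)} If $|\Omega|\to\infty$ and $k_0^2/|\Omega|\to0$, then, after multiplication by suitable constant phases, $\Phi_g\to(\phi_s,-\operatorname{sgn}(\Omega)\phi_s)^T$ in $X$.

{\rm(ii)} If $|k_0|\to\infty$ and $\Omega/k_0\to0$, then the distance in $X$ from $\tilde\Phi_g$ to the set of minimizers of $E_0$ on $S$ tends to zero.

{\rm(iii)} There is a constant $C$, independent of $k_0$ and $\Omega$, such that
\[
\Big|E_g+\frac{k_0^2}2+\frac{\Omega^2}{8k_0^2}\Big|\le C\qquad\text{whenever } k_0\neq0,\ |\Omega|\le2k_0^2 .
\]
In particular, $E_g=-k_0^2/2-(\frac18+o(1))\,\Omega^2/k_0^2$ when $|k_0|\ll|\Omega|\ll k_0^2$.
\end{theorem}

\begin{proof}
(i) Replacing $\phi_2$ by $-\phi_2$ if necessary, assume $\Omega<0$. Write $\Phi_g=(\phi_1,\phi_2)^T$ and $\phi_\pm=(\phi_1\pm\phi_2)/\sqrt2$. The Raman term in \eqref{E} equals $-|\Omega|/2+|\Omega|\|\phi_-\|^2$. The SO term equals $ik_0\int(\overline\phi_+\p_x\phi_-+\overline\phi_-\p_x\phi_+)d\bx$. After an integration by parts, its modulus is at most
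\[
2|k_0|\|\phi_-\|\|\p_x\phi_+\|\le\frac{|\Omega|}2\|\phi_-\|^2+\frac{2k_0^2}{|\Omega|}\|\nabla\Phi_g\|^2 .
\]
Comparison with $(\phi_s,\phi_s)^T$ therefore gives
\[
E_0(\Phi_g)+\frac{|\Omega|}2\|\phi_-\|^2\le m_s+\frac{2k_0^2}{|\Omega|}\|\nabla\Phi_g\|^2 .
\]
By \eqref{coer}, $\Phi_g$ is bounded in $X$, $\|\phi_-\|\to0$ and $\limsup E_0(\Phi_g)\le m_s$. Apply Lemma \ref{lem:comp} to $E_0$. Every weak limit point lies in $S$ and has equal components, so its energy $E_0$ is exactly $m_s$, and the convergence to it is strong.

(ii) For $\Phi\in S$, integration by parts gives
\[
|\tilde E(\Phi)-E_0(\Phi)|\le\frac{|\Omega|}{2|k_0|}\|\p_x(\phi_1\overline\phi_2)\|_1\le\frac{|\Omega|}{2|k_0|}\|\nabla\Phi\| .
\]
Comparison with a minimizer of $E_0$ yields $E_0(\tilde\Phi_g)\le m+o(1)(1+\|\nabla\tilde\Phi_g\|)$. By \eqref{coer}, $\tilde\Phi_g$ is bounded in $X$ and $E_0(\tilde\Phi_g)\to m$. Lemma \ref{lem:comp} finishes the proof.

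(iii) Let $\xi$ be the Fourier variable dual to $x$. The sum of $\frac12\|\p_x\Phi\|^2$ and the two coupling terms in \eqref{E} is the quadratic form with symbol
\[
M(\xi)=\begin{pmatrix}\xi^2/2-k_0\xi&\Omega/2\\ \Omega/2&\xi^2/2+k_0\xi\end{pmatrix}.
\]
With $r=(k_0^2\xi^2+\Omega^2/4)^{1/2}$, the lower eigenvalue of $M(\xi)$ is
\[
\frac{\xi^2}2-r=e_*+\frac{(r-k_0^2)^2}{2k_0^2},\qquad e_*:=-\frac{k_0^2}2-\frac{\Omega^2}{8k_0^2}.
\]
Hence $E_g\ge e_*-|\delta|/2$. If $|\Omega|\le2k_0^2$, there is a $\xi_*$ at which $r=k_0^2$, and a unit vector $v$ with $M(\xi_*)v=e_*v$. Fix a real $f\in C_c^\infty$ with $\|f\|=1$. Since $\int f\p_xf\,d\bx=0$,
\[
E_g\le E(e^{i\xi_*x}fv)=e_*+E_0(fv)\le e_*+\max_{|w|=1}E_0(fw),
\]
and the last maximum does not depend on $k_0$ or $\Omega$.
\end{proof}

\begin{remark}
The estimates in (i) and (ii) are essentially those of \cite{BC15}; convergence in $X$ implies the $L^p$ convergence stated there. In (iii), the plane wave replaces the modulated trial states of \cite{BC15} and gives the constant $C_0=1/8$ asked for in \cite[Remark 2.2]{BC15}. The matrix $M(\xi)$ and its minima are well known from the homogeneous ideal gas \cite{LPS}. All we add is that the trap and the interactions change the energy by a bounded amount.
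\end{remark}

\section{Conclusions}

Away from the critical value in two dimensions, existence of ground states of a trapped SO-coupled BEC depends only on the minimum $\beta_*$ of the interaction form on a segment. Without Raman coupling, uniqueness follows from the identity \eqref{key} and the truncation $\min(nu,\eta)$. Because the proof uses no regularity of minimizers, it applies to all nonnegative, locally integrable confining traps. For $\beta_*\ge0$ and $|\Omega|\le2k_0^2$, the ground state energy stays within a fixed constant of the bottom of the free dispersion relation.

\end{document}
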